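\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ul}{\underline}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SmlSm}{\mathrm{SmlSm}}
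\newcommand{\SH}{\mathrm{SH}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\fil}{\mathrm{f}}
\newcommand{\slice}{\mathrm{s}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\veff}{\mathrm{veff}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Kth}{\mathrm{K}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bTC}{\mathbf{TC}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\colim}{colim}

\title{On the slices of logarithmic topological cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

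\begin{document}

\begin{abstract}
A theorem of Binda, Park, and {\O}stv{\ae}r identifies the BMS filtration on $p$-complete logarithmic topological cyclic homology with its very effective slice filtration, over a perfect field with resolution of singularities. We give a short proof. Nisnevich excision reduces the comparison with $K$-theory to schemes without boundary. There the trace acts on each graded piece modulo $p$ by a scalar, and taking $\P^1$-loops shows that the scalar is nonzero. The argument uses neither the logarithmic crystalline comparison nor any comparison of Chern classes.
\end{abstract}

\maketitle

\section{Introduction}

Cohomology theories that fail to be $\A^1$-invariant can often be represented in the logarithmic motivic category $\logSH(k)$ \cite{BPO1}, \cite{BPO2}, \cite{BLMP}. One can then ask for their slice filtration in the sense of Voevodsky \cite{Voe}, or for its very effective variant, due to Spitzweck and {\O}stv{\ae}r \cite{SO}. This paper concerns the case of topological cyclic homology.

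Let $k$ be a perfect field of characteristic $p>0$. We abbreviate $\TC(-;\Z_p)$ to $\TC$, and write $\bTC\in\logSH(k)$ for the $\P^1$-spectrum representing it. Bhatt, Morrow, and Scholze \cite{BMS} constructed a filtration $\Fil_\bullet\TC$, which was extended to log schemes in \cite{BLPO}. Mathew \cite[p.~4]{Mat} related it to the motivic filtration on $K$-theory by viewing both as local Postnikov filtrations, and asked for a construction that produces both. Binda, Park, and {\O}stv{\ae}r gave the following answer \cite[Theorems 1.3 and 7.5]{BPO3}, which we prove again here.

\begin{thm}[See Theorem \ref{main}]\label{intro.1}
Suppose that $k$ admits resolution of singularities, and let $\tau$ be the Kummer \'etale or the strict \'etale topology. For all $i\in\Z$, the canonical morphism
\[
\tilde{\fil}_i^\tau\bTC\to\Fil_i\bTC
\]
is an equivalence, where $\tilde{\fil}_i^\tau$ is the $i$th very effective cover in the category $\logSH_\tau^\wedge(k)_p^\wedge$ of $p$-complete objects satisfying $\tau$-hyperdescent. The same holds for the effective cover $\fil_i^\tau$.
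\end{thm}

Over a field in which $p$ is invertible both sides vanish, so the assumption on the characteristic loses nothing. The content of the theorem is that $\Fil_i\bTC$ is $i$-very effective. We deduce this from the next statement. In it, $\omega^*\colon\SH(k)\to\logSH(k)$ evaluates a cohomology theory on the complement of the boundary, and $L$ is the localization onto $\logSH_\tau^\wedge(k)_p^\wedge$.

\begin{thm}[See Theorem \ref{comparison}]\label{intro.2}
Under the same assumptions, the cyclotomic trace induces an equivalence
\[
L\omega^*\fil_i\KGL\simeq\Fil_i\bTC
\]
for all $i\in\Z$.
\end{thm}

The only earlier proof of Theorem \ref{intro.1} that we know is the one in \cite{BPO3}. It identifies the graded pieces of $\bTC$, as $\P^1$-spectra on log schemes, first with syntomic cohomology, then with logarithmic Hodge--Witt cohomology, and finally with $p$-complete \'etale motivic cohomology. This takes the log crystalline comparison of \cite{BLMP}, de Rham--Witt theory with log poles, and a version of the Geisser--Levine theorem with boundary. Matching the bonding maps also takes a chain of comparisons between first Chern classes \cite[\S\S 5--6]{BPO3}. Our proof needs none of these steps.

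The argument in \cite{BPO3} ends by passing from the graded pieces to $\Fil_i\bTC$. That step is delicate, since $\Fil_i\bTC$ is a limit of finite extensions of graded pieces, whereas very effectivity is preserved by colimits. Here convergence is needed only on stalks, where it follows from connectivity.

We share three substantial inputs with \cite{BPO3}: Levine's computation of the slices of $\KGL$ in $\SH(k)$ \cite{Lev}, the Geisser--Levine theorem \cite{GL}, and Park's description of $\omega^*$ \cite{Par1}. The idea of importing effectivity from $\SH(k)$ along $\omega^*$ also comes from \cite{BPO3}. In addition we use the log cyclotomic trace of \cite{BPO2}, and the computation of $\gr_j\TC$ for ordinary smooth schemes in \cite{BMS}. All inputs are stated below, and no result of \cite{BPO3} is used.

Theorem \ref{intro.2} has several close relatives. Without filtrations or boundary, the comparison of \'etale $K$-theory with $\TC$ is due to Geisser and Hesselholt \cite{GH}. Unfiltered versions with boundary are in \cite[Proposition 7.10]{BPO3} and \cite[\S 1.7]{Par2}, and filtered traces for ordinary schemes are studied in \cite{EM} and \cite{BEM}. We do not assume these results.

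\begin{rmk}[On resolution of singularities]
We use this hypothesis in the sense of \cite{Par1} and \cite{BPO3}. Its essential role is to make $\omega^*\fil_0\KGL$ very effective. Theorem \ref{intro.2} remains true without it, see Remark \ref{noRS}. We do not know how to remove it from Theorem \ref{intro.1}.
\end{rmk}

\subsection{Outline of the proofs}
The proof rests on two observations. First, a morphism in $\logSH(k)$ that is an equivalence on the \'etale stalks of ordinary smooth schemes is an equivalence on all strict \'etale stalks (Proposition \ref{boundary}). So we never have to identify the syntomic cohomology of a scheme with boundary.

Second, on ordinary smooth schemes the weight $j$ pieces of $\Kth/p$ and $\TC/p$ are both \'etale locally $\Omega^j_{\log}[j]$, whose only endomorphisms are the scalars $\F_p$ (Lemma \ref{scalar}). So it is enough to know that the trace is nonzero in weight $j$. Its $j$-fold $\P^1$-loop is the trace in weight $0$, which sends $1$ to $1$. This argument works whatever the bonding maps are.

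Sections \ref{sec:K} and \ref{sec:BMS} set up the two towers, and Section \ref{sec:main} compares them.

\section{Slices and stalks for logarithmic motives}

For the rest of the paper, $k$ is a perfect field of characteristic $p>0$, and $\tau$ is the Kummer \'etale or the strict \'etale topology. We write $E/p$ for the cofiber of multiplication by $p$ on $E$, and $\map$ for mapping spectra.

An object of $\SmlSm/k$ is a pair $X=(\ul X,\partial X)$ of a smooth $k$-scheme and a strict normal crossing divisor. Those with empty boundary form $\Sm/k$. We put $\square:=(\P^1,\infty)$. Let $\logSH_{S^1}(k)$ be the $\infty$-category of strict Nisnevich sheaves of spectra on $\SmlSm/k$ that invert the projections $X\times(\P^n,\P^{n-1})\to X$ for $n\geq1$. For a presheaf $\cF$, put
\[
\Omega_{\P^1}\cF(X):=\fib\big(\cF(X\times\P^1)\to\cF(X\times\{1\})\big).
\]
An object $E$ of $\logSH(k)$ is a sequence of \emph{levels} $E_n\in\logSH_{S^1}(k)$, $n\in\Z$, together with equivalences $E_n\simeq\Omega_{\P^1}E_{n+1}$, see \cite{BPO2}. We have
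\begin{equation}\label{levels}
E_n(X)\simeq\map(\Sigma_{\P^1}^{-n}\Sigma^\infty X_+,E),
\qquad
\map(E,E')\simeq\lim_n\map(E_n,E'_n).
\end{equation}
The same notation is used for $\SH(k)$.

\begin{const}
Let $\cC:=\logSH_\tau^\wedge(k)_p^\wedge$. This is the full subcategory of $\logSH(k)$ of objects whose levels are $\tau$-hypersheaves of $p$-complete spectra. Let $L\colon\logSH(k)\to\cC$ be left adjoint to the inclusion.

Let $\cD$ be $\logSH(k)$ or $\cC$. The subcategory $\cD^\veff_{\geq i}$ is generated under colimits and extensions by the objects $\Sigma_{\P^1}^i\Sigma^\infty X_+$ for $X\in\SmlSm/k$, to which we apply $L$ if $\cD=\cC$. Allowing negative shifts as well gives $\cD^\eff_{\geq i}$. Both families decrease with $i$. The right adjoints of the two inclusions into $\cD$ define the \emph{very effective cover} $\tilde{\fil}_iE\to E$ and the \emph{effective cover} $\fil_iE\to E$. For $\cD=\cC$ we write $\tilde{\fil}_i^\tau$ and $\fil_i^\tau$.
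\end{const}

\begin{lem}\label{cover}
Let $E'\to E$ be a morphism in $\cD$ that is an equivalence in level $-i$. Then $\map(A,E')\to\map(A,E)$ is an equivalence for every $A\in\cD^\eff_{\geq i}$. In particular, the two covers of $E$ lift uniquely to morphisms $\tilde{\fil}_iE\to E'$ and $\fil_iE\to E'$. These are equivalences if $E'\in\cD^\veff_{\geq i}$.
\end{lem}
\begin{proof}
The first claim holds for the generators by \eqref{levels}, and it is stable under colimits, extensions, and shifts in $A$. If $E'\in\cD^\veff_{\geq i}$, it says that $E'\to E$ has the universal property of both covers.
\end{proof}

\begin{df}
For $X\in\SmlSm/k$ and $U$ \'etale over $\ul X$, put $X_U:=X\times_{\ul X}U$. The \emph{stalk} of a presheaf of spectra $\cF$ at a geometric point $x$ of $\ul X$ is
\[
\cF_{X,x}:=\colim_U\cF(X_U),
\]
where $U$ runs over the \'etale neighborhoods of $x$. We call the stalk \emph{ordinary} if $X\in\Sm/k$.
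\end{df}

If all stalks of $\cF$ vanish, then $\map(\cF,\cF')\simeq0$ for every strict \'etale hypersheaf $\cF'$, and hence for every $\tau$-hypersheaf.

The next result reduces us to ordinary stalks. It is a local form of the induction on boundary components with Gysin sequences in \cite[proof of Proposition 7.10]{BPO3}. We prove it directly, by the excision argument familiar from the purity theorem of \cite{MV}.

\begin{prop}\label{boundary}
Let $\cF\in\logSH_{S^1}(k)$ and $q\in\Z$. Suppose that, for every $m\geq0$, all ordinary stalks of $\Omega_{\P^1}^m\cF$ have trivial $\pi_{q-m}$. Then all stalks of $\cF$ have trivial $\pi_q$.
\end{prop}
\begin{proof}
We show $\pi_q\cF_{X,x}=0$ by induction on the number $r$ of components of $\partial X$ through $x$, for all pairs $(\cF,q)$ at once. Note that $(\Omega_{\P^1}\cF,q-1)$ again satisfies the hypothesis. If $r=0$, the stalk is ordinary after shrinking $X$.

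Let $r>0$. A neighborhood of $x$ is strict \'etale over $(\A^d,\{y_1\cdots y_r=0\})$, and $(\A^1,0)$ is isomorphic to an open part of $\square$. Strict \'etale morphisms do not change stalks. So we may assume that $X=Z\times\square$ and $x=(z,\infty)$, where $z$ lies on $r-1$ components of $\partial Z$. Put $X':=Z\times\P^1$, which has the same underlying scheme as $X$. For $U$ \'etale over $\ul X$, let
\[
\cG(U):=\fib\big(\cF(X'_U)\to\cF(X_U)\big).
\]
In the exact sequence
\[
\pi_q\cF_{X',x}\to\pi_q\cF_{X,x}\to\pi_{q-1}\cG_x
\]
the first group vanishes by induction. To treat the third, write $U_\infty$ for the fiber of $U$ over $\infty\in\P^1$. The presheaf $\cG$ has the following two properties.
\begin{enumerate}
\item[(a)] If $W\to U$ is \'etale and $W_\infty\to U_\infty$ is an isomorphism, then $\cG(U)\simeq\cG(W)$. Indeed, $\cG$ is a Nisnevich sheaf that vanishes on $U-U_\infty$ and on $W-W_\infty$.
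\item[(b)] For $V$ \'etale over $\ul Z$, we have $\cG(V\times\P^1)\simeq\Omega_{\P^1}\cF(Z_V)$, naturally in $V$. Indeed, $\cF(Z_V\times\square)\to\cF(Z_V\times\{1\})$ is an equivalence by $\square$-invariance.
\end{enumerate}

Let $U$ be an \'etale neighborhood of $x$. Then $V:=U_\infty$ is an \'etale neighborhood of $z$. The fiber of $U\times_{\ul X}(V\times\P^1)$ over $\infty$ is $V\times_{\ul Z}V$, in which the diagonal is open. Removing the rest of this fiber leaves an \'etale neighborhood $W$ of $x$ that maps to both $U$ and $V\times\P^1$, with $W_\infty\cong V$. By (a), the restriction to $W$ of any class in $\pi_{q-1}\cG(U)$ comes from $\pi_{q-1}\cG(V\times\P^1)$. By (b), it follows that $\pi_{q-1}\cG_x$ is a quotient of $\pi_{q-1}(\Omega_{\P^1}\cF)_{Z,z}$, which vanishes by induction.
\end{proof}

\begin{cor}\label{detect}
Let $E\in\logSH(k)$. If the ordinary stalks of $E_n/p$ vanish for all $n\in\Z$, then $LE\simeq0$.
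\end{cor}
\begin{proof}
Since $\Omega_{\P^1}^mE_n\simeq E_{n-m}$, Proposition \ref{boundary} shows that all stalks of all $E_n/p$ vanish. For $E'\in\cC$ we get $\map(E/p,E')\simeq0$ from \eqref{levels}. Thus $p$ acts invertibly on the $p$-complete spectrum $\map(E,E')$, which is therefore zero.
\end{proof}

\section{Slice filtration on \texorpdfstring{$K$}{K}-theory}\label{sec:K}

Here $\KGL$ is the $K$-theory spectrum in the $\A^1$-invariant category $\SH(k)$, and its effective covers $\fil_i\KGL$ and slices $\slice_i\KGL$ are formed in $\SH(k)$. All levels of $\KGL$ are $\Kth$, and $(\fil_i\KGL)_{-i}\simeq\Kth$ by adjunction. The functor $\omega^*$ is given by
\[
(\omega^*E)_n(X)=E_n(X-\partial X).
\]
It is exact, commutes with $\Sigma_{\P^1}$, and does not change values on $\Sm/k$. We use the following known results.

\begin{enumerate}
\item[(K1)] There is an equivalence $\slice_i\KGL\simeq\Sigma_{\P^1}^i\MZ$ \cite[Theorems 6.4.2, 9.0.3]{Lev}. Hence
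\[
(\slice_i\KGL)_{j-i}\simeq R\Gamma_\mot(-,\Z(j))[2j],
\]
which is zero for $j<0$.
\item[(K2)] The spectrum $\fil_i\KGL$ is $i$-very effective. That is, it is built by colimits and extensions from the objects $\Sigma_{\P^1}^i\Sigma^\infty U_+$ with $U\in\Sm/k$. See \cite[Proposition 4]{Bac} and \cite[Lemma 2.4]{ARO}. By Morel's connectivity theorem \cite{Mor}, the Nisnevich homotopy sheaves of $(\fil_i\KGL)_n$ therefore vanish in degrees $<i+n$. In particular, its stalks are $(i+n)$-connective.
\item[(K3)] If $k$ admits resolution of singularities, then $\omega^*$ preserves colimits, and
\[
\omega^*\Sigma^\infty(Y-\partial Y)_+\simeq\Sigma^\infty Y_+
\]
for every proper $Y\in\SmlSm/k$ \cite[Theorem 1.1(2),(4)]{Par1}.
\end{enumerate}

The following consequence is also drawn in \cite[\S 3]{BPO3}.

\begin{prop}\label{effective}
If $k$ admits resolution of singularities, then $\omega^*\fil_i\KGL\in\logSH(k)^\veff_{\geq i}$.
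\end{prop}
\begin{proof}
By resolution, every $U\in\Sm/k$ has the form $Y-\partial Y$ with $Y\in\SmlSm/k$ proper. Now combine (K2) and (K3).
\end{proof}

\section{Logarithmic forms in characteristic \texorpdfstring{$p$}{p}}

All presheaves in this section are defined on $\Sm/k$. For $j\geq0$, let $\Omega^j_{\log}\subset\Omega^j$ be the \'etale subsheaf of abelian groups generated by the forms $\dlog u_1\wedge\cdots\wedge\dlog u_j$, where the $u_a$ are units. Thus $\Omega^0_{\log}=\F_p$. For $j<0$ let $\Omega^j_{\log}=0$. We put
\[
\cH_j:=R\Gamma_\et(-,\Omega^j_{\log})[j].
\]
This is an \'etale hypersheaf of spectra whose stalks are concentrated in homotopical degree $j$. We use three known results about it. In each case only the existence of the equivalence matters.

\begin{enumerate}
\item[(F1)] The \'etale hypersheafification of $R\Gamma_\mot(-,\Z/p(j))[2j]$ is equivalent to $\cH_j$ \cite[\S 8]{GL}.
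\item[(F2)] The BMS filtration is a complete filtration by $p$-complete spectra, and $(\gr_j\TC)/p\simeq\cH_j$ \cite[Theorem 1.12, Corollary 8.21]{BMS}.
\item[(F3)] There are equivalences $\Omega_{\P^1}\cH_{j+1}\simeq\cH_j$ for $j\in\Z$, by the projective bundle formula \cite[Chapter I, Th\'eor\`eme 2.1.11]{Gros}.
\end{enumerate}
Since $\Omega^j_X=0$ for $j>\dim X$, we deduce from (F2) that
\begin{equation}\label{finite}
\Fil_j\TC(X)\simeq0\qquad\text{for $X\in\Sm/k$ and $j>\dim X$.}
\end{equation}

The next lemma is elementary and presumably well known.

\begin{lem}\label{scalar}
Every endomorphism of the presheaf of spectra $\cH_j$ is null or an equivalence.
\end{lem}
\begin{proof}
We may assume $j\geq0$. As $\cH_j$ is a shifted Eilenberg--MacLane sheaf, homotopy classes of its endomorphisms are endomorphisms of the abelian sheaf $\Omega^j_{\log}$. Every form $\dlog u_1\wedge\cdots\wedge\dlog u_j$ is a pullback of
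\[
\theta:=\dlog y_1\wedge\cdots\wedge\dlog y_j\in\Omega^j_{\log}(\G_m^j).
\]
So an endomorphism $\phi$ is determined by $\phi(\theta)$. This is a form of top degree on $\G_m^j$, hence a finite sum $\sum_{e\in\Z^j}a_ey^e\theta$ with $a_e\in k$. The Cartier operator fixes all sections of $\Omega^j_{\log}$, and it sends this sum to $\sum_ea_{pe}^{1/p}y^e\theta$. Hence $a_{pe}=a_e^p$ for all $e$. Since the sum is finite, $a_e=0$ for $e\neq0$. Moreover $a_0\in\F_p$, and $\phi$ is multiplication by $a_0$.
\end{proof}

\section{BMS filtration on logarithmic topological cyclic homology}\label{sec:BMS}

The purpose of this section is to construct the tower $\Fil_\bullet\bTC$ in $\cC$ that appears in the statement of Theorem \ref{intro.1}. We recall the following from \cite[Theorem 1.3 and \S 7]{BLPO}, where all theories are $p$-completed. For the passage from pre-log rings to log schemes, see \cite[\S 3]{BLMP}.

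\begin{enumerate}
\item[(T1)] The theories $\THH$, $\TC^-$, and $\TP$ carry complete multiplicative filtrations extending those of \cite{BMS}. They are obtained by log quasisyntomic descent from $\tau_{\geq2j}$ on log quasiregular semiperfectoid rings, where the three theories are even. The filtration $\Fil_j\TC$ is the equalizer of $\varphi,\mathrm{can}\colon\Fil_j\TC^-\to\Fil_j\TP$, so it is complete and multiplicative too.
\item[(T2)] On $\SmlSm/k$, the presheaf $\gr_j\THH$ has a finite filtration whose quotients are shifts of the log Hodge cohomologies $R\Gamma_\Zar(-,\Omega^a_{-/k})$. The presheaves $\gr_j\TC^-$ and $\gr_j\TP$ have complete Nygaard filtrations whose quotients are shifts of the $\gr_m\THH$, $m\geq0$.
\end{enumerate}

By evenness, $\Fil_j\TC$ is obtained by descent from $\tau_{\geq2j-1}\TC$. Since $\TC$ of a connective cyclotomic spectrum is $(-1)$-connective, as a consequence of \cite[Theorem II.4.10]{NS}, we have
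\begin{equation}\label{filzero}
\Fil_j\TC\simeq\TC\qquad\text{for $j\leq0$.}
\end{equation}

\begin{prop}\label{local}
Each $\Fil_j\TC$ is a $\tau$-hypersheaf on $\SmlSm/k$ and belongs to $\logSH_{S^1}(k)$.
\end{prop}
\begin{proof}
The presheaves with these two properties are closed under shifts, extensions, and limits. They include log Hodge cohomology by \cite[Corollary 9.2.2, Proposition 9.2.6]{BPO1}. By (T2) they include $\gr_j\TC^-$ and $\gr_j\TP$, and by (T1) they include $\Fil_j\TC$.
\end{proof}

The spectrum $\bTC$ of \cite[\S 8]{BPO2} has all levels equal to $\TC$. Its bonding equivalence $\TC\simeq\Omega_{\P^1}\TC$ is multiplication by the Bott class $\beta\in\pi_0(\Omega_{\P^1}\TC)(k)$.

\begin{prop}\label{bott}
The bonding equivalence lifts to an equivalence of towers
\[
b_\bullet\colon\Fil_\bullet\TC\to\Omega_{\P^1}\Fil_{\bullet+1}\TC.
\]
\end{prop}
\begin{proof}
The $p$-complete spectrum $(\Omega_{\P^1}\gr_0\TC)(k)$ vanishes by (F2) and (F3). So $\beta$ lifts to $(\Omega_{\P^1}\Fil_1\TC)(k)$, and multiplication by the lift defines $b_\bullet$. By \eqref{filzero}, $b_j$ is the bonding equivalence for $j<0$.

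Reduce modulo $p$ and take an ordinary stalk. Both towers vanish for large $j$ by \eqref{finite}, and their $j$th graded pieces are concentrated in degree $j$ by (F2) and (F3). So each is the tower of connective covers $\tau_{\geq j}$ of its term of index $-1$. Hence $b_j/p$ is an equivalence on ordinary stalks.

By Proposition \ref{local}, $\cF:=\cofib(b_j)/p$ is a hypersheaf in $\logSH_{S^1}(k)$. It therefore vanishes on $\Sm/k$, and so do all $\Omega_{\P^1}^m\cF$. Proposition \ref{boundary} gives $\cF\simeq0$, and $b_j$ is an equivalence by $p$-completeness.
\end{proof}

\begin{df}\label{tower}
The \emph{BMS filtration} on $\bTC$ is the tower $\Fil_\bullet\bTC\to\bTC$ whose $n$th level is
\begin{equation}\label{towerlevels}
\Fil_{\bullet+n}\TC\to\TC,
\end{equation}
with the bonding maps of Proposition \ref{bott}. It lies in $\cC$ by Proposition \ref{local}.
\end{df}

\begin{rmk}
Section \ref{sec:main} applies to any tower over $\bTC$ with the levels \eqref{towerlevels}. In particular, it applies to the tower of \cite[Definition 5.10]{BPO3}, and there is no need to compare the two constructions of bonding maps.
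\end{rmk}

\section{Very effective slices of topological cyclic homology}\label{sec:main}

We now assume that $k$ admits resolution of singularities. The log cyclotomic trace of \cite[Corollary 8.6.2]{BPO2} is a morphism
\[
\Tr\colon\omega^*\KGL\to\bTC
\]
in $\logSH(k)$ whose levels restrict to the usual cyclotomic trace on $\Sm/k$. All we need is that each level sends $1\in\Kth_0(k)$ to a generator of $\pi_0\TC(k)\cong\Z_p$.

\begin{const}\label{lift}
Put $A_i:=\omega^*\fil_i\KGL$. By Proposition \ref{effective}, both $A_i$ and $A_{i+1}$ lie in $\logSH(k)^\veff_{\geq i}$. By \eqref{filzero}, the morphism $\Fil_i\bTC\to\bTC$ is an equivalence in level $-i$. Lemma \ref{cover} therefore lifts $\Tr$ uniquely to morphisms
\[
t_i\colon A_i\to\Fil_i\bTC
\]
that commute with the transition maps. On cofibers we obtain
\[
\bar t_i\colon\omega^*\slice_i\KGL\to\gr_i\bTC.
\]
\end{const}

\begin{prop}\label{graded}
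Every level of $\bar t_i/p$ is an equivalence on ordinary stalks.
\end{prop}
\begin{proof}
Fix $i$, and restrict level $j-i$ of $\bar t_i/p$ to $\Sm/k$. By (K1) and (F2), this is a morphism
\[
g_j\colon R\Gamma_\mot(-,\Z/p(j))[2j]\to\cH_j.
\]
For $j<0$ both sides vanish. Let $j\geq0$. By (F1), $g_j$ is the \'etale hypersheafification map followed by an endomorphism of $\cH_j$. By Lemma \ref{scalar}, it suffices to show that $g_j$ is not null.

Since $\bar t_i$ is a morphism of $\P^1$-spectra, $\Omega_{\P^1}^jg_j$ is equivalent to $g_0$. So it suffices to treat $j=0$. In level $-i$, the morphism $t_i$ is the trace $\Kth\to\TC$. Hence the composite
\[
\Kth(k)\to\TC(k)\to\gr_0\TC(k)/p
\]
factors through $g_0$. Its target is $\TC(k)/p$ by \eqref{finite}, so it sends $1$ to a nonzero class.
\end{proof}

\begin{thm}\label{comparison}
For all $i\in\Z$, the morphism $t_i$ induces an equivalence $LA_i\simeq\Fil_i\bTC$.
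\end{thm}
\begin{proof}
Fix $n\in\Z$ and a geometric point $x$ of some $X\in\Sm/k$. For $i\in\Z$, let $C_i$ be the stalk at $x$ of the $n$th level of $\cofib(t_i)/p$. By Proposition \ref{graded}, all transition maps $C_{i+1}\to C_i$ are equivalences.

If $i+n>\dim X$, then \eqref{finite} identifies $C_i$ with the suspension of the stalk of $(\fil_i\KGL)_n/p$, which is $(i+n)$-connective by (K2). Since $C_i$ does not depend on $i$, it is zero for every $i$. Corollary \ref{detect} now gives $L\cofib(t_i)\simeq0$. The claim follows because $\Fil_i\bTC$ lies in $\cC$.
\end{proof}

\begin{thm}\label{main}
For all $i\in\Z$, the canonical morphisms
\[
\tilde{\fil}_i^\tau\bTC\to\Fil_i\bTC
\qquad\text{and}\qquad
\fil_i^\tau\bTC\to\Fil_i\bTC,
\]
namely the unique morphisms over $\bTC$, are equivalences in $\logSH_\tau^\wedge(k)_p^\wedge$.
\end{thm}
\begin{proof}
The functor $L$ preserves colimits and sends generators to generators. Hence $LA_i\in\cC^\veff_{\geq i}$ by Proposition \ref{effective}, and $\Fil_i\bTC\in\cC^\veff_{\geq i}$ by Theorem \ref{comparison}. Since $\Fil_i\bTC\to\bTC$ is an equivalence in level $-i$, Lemma \ref{cover} finishes the proof.
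\end{proof}

\begin{rmk}\label{noRS}
Theorem \ref{comparison} holds over every perfect field of characteristic $p$. The morphism $\Tr$ exists in this generality by \cite[\S 1.7]{Par2}. The only other use of resolution in its proof was to construct the lifts $t_i$, and Mathew's Postnikov argument can be used for this instead.

Put $Q:=\cofib(\Fil_i\bTC\to\bTC)$, and let $A$ be $A_i$ or $A_{i+1}$. By (K2) and (F2), the ordinary stalks of $A$ in level $n$ lie in degrees $\geq i+n$, and those of $Q/p$ lie in degrees $<i+n$. By Proposition \ref{boundary}, the same bounds hold for all stalks. The levels of $Q/p$ are strict \'etale hypersheaves, so \eqref{levels} shows that $\map(A,Q/p)$ has no homotopy in degrees $\geq0$. This property passes to $Q/p^r$ by extensions and to $Q\simeq\lim_rQ/p^r$. Thus the space of maps $A\to Q$ is contractible, which gives unique compatible lifts $t_i$. The proofs of Proposition \ref{graded} and Theorem \ref{comparison} then apply unchanged.
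\end{rmk}

\end{document}
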